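\documentclass[10pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{cor}{Corollary}
\newtheorem{fact}{Fact}
\theoremstyle{definition}
\newtheorem{defn}{Definition}

\newcommand{\GEN}{\text{-GEN}}
\newcommand{\ch}{\operatorname{ch}}
\newcommand{\pair}[1]{\langle #1\rangle}

\title{A short proof of the lower bound for\\ semantic-incremental branching programs solving GEN}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Wehr \cite{Weh11} proved that deterministic semantic-incremental branching programs solving $m\GEN$ need $2^{\Omega(m/\log m)}$ states, answering a question from \cite{GKM08}. His proof converts the program into a thrifty program for a different problem, and then bounds thrifty programs by an advice protocol. We give a direct proof that needs neither step. We attach a subcube to each input, and a short induction shows that inputs meeting at a state have disjoint subcubes. The only result we import is the pebbling bound of Paul, Tarjan and Celoni, which the original proof also imports.
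\end{abstract}

\tableofcontents

\section{How to read this paper}
Section \ref{s:defs} has the definitions and Section \ref{s:main} has the entire proof. Section \ref{s:remarks} compares it with earlier proofs and says which ideas are borrowed. Sections \ref{s:thrifty} and \ref{s:nondet} are by-products, and the main result does not depend on them.

\section{Introduction}
Write $[m]=\{1,\dots,m\}$. The problem $m\GEN$ asks, given a table $T:[m]\times[m]\to[m]$, whether $m$ belongs to the \emph{closure} of $T$, the smallest set that contains $1$ and is closed under $T$. A branching program (BP) for this problem looks up one entry $T(x,y)$ at a time. It is {\bf semantic-incremental} if, on every input, each argument of each lookup is either $1$ or the answer to an earlier lookup on that input.

Our goal is Corollary \ref{c:main}, which Wehr \cite{Weh11} states for infinitely many $m$:
\begin{quote}
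For some $c>0$ and all sufficiently large $m$, a deterministic semantic-incremental BP needs at least $2^{c\,m/\log m}$ states to solve $m\GEN$.
\end{quote}
We also recover, with a smaller $m$, his exact bound in terms of the pebbling cost of an arbitrary dag of indegree two (Theorem \ref{t:main}).

\section{Preliminaries / Outline}

\subsection{Definitions}\label{s:defs}

\begin{defn}[branching program]
A \emph{deterministic BP} for $m\GEN$ is a directed multigraph whose vertices are called \emph{states}. It has a start state and two output states, \emph{accept} and \emph{reject}. Each non-output state \emph{queries} a pair $(x,y)\in[m]^2$ and has $m$ outgoing edges, labeled $1,\dots,m$. An input $T$ begins at the start state and leaves a state that queries $(x,y)$ by the edge labeled $T(x,y)$. The BP \emph{solves} $m\GEN$ if every input reaches the correct output state. In particular, no input visits a state twice.
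\end{defn}

In a semantic-incremental BP, induction along the path of $T$ shows that
\begin{equation}\label{e:inc}
\text{if $T$ visits a state that queries $(x,y)$, then $x$ and $y$ lie in the closure of $T$.}\tag{$*$}
\end{equation}
This is the only consequence of the restriction that we use.

\begin{defn}[rooted dag, pebbling cost]
A \emph{rooted dag} is a directed acyclic graph with at least two nodes and exactly one sink, the \emph{root} $r$. The \emph{children} of a node $w$ are the nodes with an arc into $w$, and $\ch(w)$ is the set of them. A \emph{leaf} is a node without children. A \emph{pebbling} starts with no pebbles, ends with a pebble on $r$, and uses two kinds of move:
\begin{enumerate}
\item if every child of $w$ has a pebble, pebble $w$ and at the same time unpebble any subset of $\ch(w)$;
\item unpebble a node.
\end{enumerate}
The \emph{pebbling cost} is the least $p$ such that some pebbling never has more than $p$ pebbles on the dag.
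\end{defn}

We take the following from Paul, Tarjan and Celoni \cite{PTC77}.\footnote{Their game does not allow placing and removing in the same move, which changes the cost by at most one. To get a single sink, keep a node that is hardest to pebble, together with all nodes that have a path to it.}
\begin{quote}
\emph{There is $c_0>0$ such that, for all sufficiently large $N$, some rooted dag with at most $N$ nodes and indegree at most $2$ has pebbling cost at least $c_0N/\log N$.}
\end{quote}

\subsection{Outline of proof}
Given a dag with node set $V$, we write down one GEN instance for each vector $a\in[k]^V$ of node values. At each state $q$ visited by this instance, let $P_a(q)$ be the set of nodes whose values the program will use before it next looks them up. Lemma \ref{l:sep} says that two vectors visiting $q$ must differ outside both of their sets. Lemma \ref{l:peb} says that the sets along a path form a pebbling, so one of them is large. The bound follows by comparing volumes in $[k]^V$.

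\subsection{Remarks on earlier proofs}\label{s:remarks}
G\'al, Kouck\'y and McKenzie \cite{GKM08} introduced incremental BPs and proved the lower bound for the syntactic variant, already using \cite{PTC77}. Wehr \cite{Weh11} handled the semantic variant by way of thrifty BPs, generalizing arguments for Tree Evaluation \cite{CMW12,Weh10}. For trees, the thrifty bound was later simplified by Liu \cite{Liu13}, using an injective tagging of inputs, and by Komarath and Sarma \cite{KS13}, using the entropy method of Jukna and \v{Z}\'ak \cite{JZ03}. The arguments of Wehr and Liu encode an input by listing node values in the order in which the program needs them, and then verify that the input can be recovered from the list.

The plan of charging each input to a state with many pebbles comes from these papers, and our table $T_a$ is a trimmed form of the reduction in \cite{Weh11}. Our backward rule for pebbles is the live-variable equation of compiler theory. Wehr \cite{Weh10} applies that rule on trees, at selected ``critical'' states, and Dwork, Naor and Wee \cite{DNW05} also read a pebbling off the future of a computation. Comparing volumes of disjoint subcubes is the familiar proof of Kraft's inequality.

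The new step is Lemma \ref{l:sep}. It replaces the encoding and its verification, and it also makes unnecessary the usual lemma that children are queried before their parents. We apply the backward rule at every state of the given program, so there are no critical states to select and no second program to construct.

\section{Results}

\subsection{Lower bound for semantic-incremental BPs}\label{s:main}

\begin{theorem}\label{t:main}
Let $G$ be a rooted dag with $n$ nodes, indegree at most $2$ and pebbling cost $p$. Let $k\ge2$ and $m\ge 2kn+n+1$.\footnote{The statement in \cite{Weh11} is the case $m=3kn+n+1$.} Then a deterministic semantic-incremental BP solving $m\GEN$ has at least $k^p$ states.
\end{theorem}

\begin{proof}
Let the node set of $G$ be $V=\{2,\dots,n+1\}$. Each non-leaf has a left child and a right child, which coincide if it has only one child. Give the names $\pair{w,i}$ and $[w,i]$, for $w\in V$ and $i\in[k]$, to $2kn$ distinct elements of $\{n+2,\dots,m\}$, with $\pair{r,1}=m$. Think of $\pair{w,i}$ as ``$w$ has value $i$'' and of $[w,i]$ as ``the left child of $w$ has value $i$''. For $a\in[k]^V$ define a table $T_a$ as follows, where $i,j$ range over $[k]$ and all other entries are $1$:
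\begin{align}
T_a(1,x)&=x+1 &&\text{for $x\in[n]$,}\label{e:count}\\
T_a(w,w)&=\pair{w,a_w} &&\text{for $w$ a leaf,}\label{e:leaf}\\
T_a(w,\pair{u,i})&=[w,i] &&\text{for $u$ the left child of $w$,}\label{e:copy}\\
T_a([w,i],\pair{v,j})&=\pair{w,a_w} &&\text{for $v$ the right child of $w$.}\label{e:node}
\end{align}
The closure of $T_a$ is
\[
S_a=[n+1]\ \cup\ \{\pair{w,a_w}: w\in V\}\ \cup\ \{[w,a_u]: u\text{ is the left child of }w\}.
\]
Indeed, $S_a$ is closed under each rule, rule \eqref{e:count} generates $[n+1]$, and the other rules generate the rest from the leaves upward.

Fix a BP as in the theorem, and identify $a$ with the input $T_a$. Say that a state \emph{reads} the node $w$ if it queries an entry of the form \eqref{e:leaf} or \eqref{e:node} for that $w$.

\begin{fact}\label{f:basic}
Let $a,b\in[k]^V$.
\begin{enumerate}
\item[(i)] The program accepts $a$ if and only if $a_r=1$.
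\item[(ii)] If $a$ and $b$ visit a non-output state $q$, they leave it by the same edge, unless $q$ reads a node on which they differ.
\item[(iii)] If $a$ and $b$ visit a state that reads $w$, they agree on $\ch(w)$.
\end{enumerate}
\end{fact}
Part (i) holds because $m=\pair{r,1}$, and (ii) is visible in the table. Part (iii) is empty for a leaf. For a query of the form \eqref{e:node}, property \eqref{e:inc} puts $[w,i]$ and $\pair{v,j}$ in both $S_a$ and $S_b$. Hence $a$ and $b$ both give value $i$ to the left child and value $j$ to the right child.

Now define a set $P_a(q)\subseteq V$ for each state $q$ on the path of $a$, working backward. At the output state it is empty. If $a$ moves from $q$ to $q'$, then
\begin{equation}\label{e:live}
P_a(q)=\begin{cases}
\bigl(P_a(q')\setminus\{w\}\bigr)\cup\ch(w)&\text{if $q$ reads $w$,}\\
P_a(q')&\text{if $q$ reads no node.}
\end{cases}
\end{equation}

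\begin{lemma}\label{l:sep}
If distinct vectors $a$ and $b$ visit $q$, they differ on some node outside $P_a(q)\cup P_b(q)$.
\end{lemma}
\begin{proof}
Use backward induction along the path of $a$. If $q$ is an output state, both sets are empty. If $q$ reads a node on which $a$ and $b$ differ, that node is in neither set, by \eqref{e:live}. Otherwise $a$ and $b$ move to the same state $q'$, by (ii), and by induction they differ on some $v\notin P_a(q')\cup P_b(q')$. Passing from $q'$ back to $q$ can add only children of a node read at $q$, and by (iii) $v$ is not such a child.
\end{proof}

\begin{lemma}\label{l:peb}
Every $a$ visits a state $q_a$ with $|P_a(q_a)|\ge p$.
\end{lemma}
\begin{proof}
We show that the sets along the path of $a$ give a pebbling.

The set at the start state is empty. If it contained a node $v$, then $a$ and a vector differing from it only at $v$ would contradict Lemma \ref{l:sep}.

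Suppose $a$ moves from $q$ to $q'$. If $q$ reads no node, the set does not change. If $q$ reads $w$, then by \eqref{e:live} the set $P_a(q)$ contains $\ch(w)$, and $P_a(q')$ arises from it by removing some children of $w$ and possibly adding $w$. This is one move of the first kind, or a series of removals.

Some state on the path reads $r$. Otherwise, by (ii), changing $a_r$ would never change the path, contrary to (i). At such a state the children of $r$ are pebbled, so we can finish by moving a pebble from a child to $r$. This does not increase the number of pebbles, so one of the sets has size at least $p$.
\end{proof}

For each $a$, let $C_a$ be the subcube of vectors in $[k]^V$ that agree with $a$ outside $P_a(q_a)$. By Lemma \ref{l:peb}, $|C_a|\ge k^p$. By Lemma \ref{l:sep}, if $a\ne b$ and $q_a=q_b$, then $C_a$ and $C_b$ fix some coordinate to different values, so they are disjoint. Thus any one state is $q_a$ for at most $k^{n-p}$ of the $k^n$ vectors $a$, and there are at least $k^p$ states.
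\end{proof}

\begin{cor}\label{c:main}
For some $c>0$ and all sufficiently large $m$, a deterministic semantic-incremental BP needs at least $2^{c\,m/\log m}$ states to solve $m\GEN$.
\end{cor}
\begin{proof}
Apply Theorem \ref{t:main} with $k=2$ to the dag of \cite{PTC77} for $N=\lfloor(m-1)/5\rfloor$. For large $m$ we have $N\ge m/6$, so $p\ge(c_0/6)\,m/\log m$.
\end{proof}

\subsection{Lower bound for thrifty BPs}\label{s:thrifty}
After Fact \ref{f:basic}, the proof used nothing more about GEN or about the indegree of $G$. It therefore also gives the thrifty lower bounds of \cite{Weh11}.

In the Dag Evaluation Problem, each leaf is given a value in $[k]$, and each other node $w$ is given a table $f_w:[k]^{\ch(w)}\to[k]$ that determines its value from those of its children. The question is whether the root has value $1$. A deterministic BP querying these leaf values and table entries is \emph{thrifty} if it queries $f_w$ only at the true values of the children of $w$.

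Let $I_a$ be the input whose node values are $a$ and whose table entries away from the true values are all $1$. Say that a state reads $w$ if it queries the value of the leaf $w$ or an entry of $f_w$. On input $I_a$, thriftiness makes the answer at such a state $a_w$, and forces the queried tuple to be $a$ restricted to $\ch(w)$. So Fact \ref{f:basic} holds. Hence a thrifty BP for a rooted dag of pebbling cost $p$ has at least $k^p$ states, even if it need only be correct on the inputs $I_a$.

\subsection{Lower bound for nondeterministic semantic-incremental BPs}\label{s:nondet}
Wehr \cite{Weh11} asks for superpolynomial bounds in the nondeterministic case. A one-sided form of Lemma \ref{l:sep} gives such a bound for the following model. A state may have any number of outgoing edges with each label. An input \emph{visits} $q$ if it can follow some path from the start state to $q$, and it is accepted if it visits the accept state. We impose the incremental restriction on \emph{every} path from the start state that some input can follow, whether or not that path leads to acceptance. Then \eqref{e:inc} still holds, and so do (i) and (iii).

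\begin{theorem}\label{t:nondet}
With $G,n,p,k,m$ as in Theorem \ref{t:main}, such a BP needs at least $k^p/\binom np$ states to solve $m\GEN$. Consequently it needs $2^{\Omega(m/\log^2m)}$ states.
\end{theorem}
\begin{proof}
For each $a$ with $a_r=1$, fix an accepting path without repeated states and define $P_a$ along it by \eqref{e:live}. We claim that if $b$ visits a state $q$ of this path and agrees with $a$ outside $P_a(q)$, then $b=a$.

This is clear at the accept state. At an earlier state $q$, the node being read, if there is one, lies outside $P_a(q)$. So $b$ can take the same edge as $a$, say to $q'$. By (iii) and \eqref{e:live}, $b$ agrees with $a$ outside $P_a(q')$, and the claim follows by backward induction.

The claim shows that the set at the start state is empty. The path reads $r$, since otherwise it would still accept after $a_r$ is changed. So the proof of Lemma \ref{l:peb} supplies a state $q_a$ and a $p$-element set $U_a\subseteq P_a(q_a)$. Here $r\notin U_a$, since $r$ is not a child of any node. By the claim, $a$ is determined by $q_a$, $U_a$ and its values outside $U_a\cup\{r\}$. If there are $s$ states, this gives $k^{n-1}\le s\binom np k^{n-1-p}$, which is the first bound.

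For the second, take $k=\lceil(2e/c_0)\log m\rceil$ and the dag of \cite{PTC77} for $N=\lfloor(m-1)/(2k+1)\rfloor$. Then $\binom np\le(en/p)^p\le(k/2)^p$, so $s\ge2^p$, and $p=\Omega(m/\log^2m)$.
\end{proof}

\section{Open problem}
Can the exponent in Theorem \ref{t:nondet} be raised to $\Omega(m/\log m)$? Also, its proof needs (iii) for inputs that reach a state and then fail to accept from there. It therefore gives no bound when only accepting paths are restricted, as they are for nondeterministic thrifty BPs \cite{CMW12}.

\end{document}
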